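\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bfseries\Large Indecomposable classes in toric varieties}

\bigskip
\bigskip

\noindent Throughout this note $X$ is a smooth projective toric variety. We write $\A(X)$ for the lattice of numerical classes of integral 1-cycles, and $\NE(X)\subset\A(X)\otimes\Q$ for the convex cone spanned by the curves of $X$. A class is \emph{effective} if it is represented by a 1-cycle whose coefficients are non-negative integers. By the work of M.~Reid~\cite{reid}, an effective class is a non-negative rational combination of extremal classes, each of which can be contracted. To obtain integral coefficients, C.~Casagrande~\cite{cas} introduced a larger set of generators.

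\smallskip

\noindent\textbf{Definition} (\cite{cas}, definition 2.3).
A primitive element $\gamma$ of the lattice $\A(X)$ is \emph{contractible} if the ray $\Q_{\geq0}\gamma$ contains the class of an irreducible curve, and some equivariant morphism with connected fibers from $X$ to a toric variety contracts exactly the irreducible curves whose class lies on this ray.

\smallskip

The main theorem of \cite{cas}, theorem 4.1, is a decomposition into contractible classes with positive integral coefficients. We give a short proof of it in the following form: \emph{a class in $\A(X)$ is a sum of contractible classes if and only if it is effective} (theorem~\ref{main}).

This differs from the printed statement, which asserts the decomposition for every element of $\A(X)\cap\NE(X)$. \emph{Read literally, that statement is false, already for surfaces} (proposition~\ref{hole}), because a lattice point of $\NE(X)$ need not be effective. The argument in \cite{cas} treats effective classes, and this is also how the result is summarized in the introduction of \cite{skauli}. Theorem~\ref{main} covers every class for which the conclusion of Casagrande's theorem is true.

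The original proof, the only one we know, has four steps. Curves are degenerated to invariant curves; contractibility is shown to be detected on invariant surfaces; the theorem is proved for surfaces, using their classification and following classes through blow-ups; and one concludes by induction on the degree. We keep only the last induction. The rest is replaced by the expansion of a class in the basis of $\A(X)$ attached to a maximal cone. For a class $\gamma$ that cannot be decomposed, and any maximal cone containing the negative part of $\gamma$, this expansion has a single term. Comparing two adjacent cones then gives the structure of the fan around $\gamma$ in a few lines. We also construct the contraction, so that neither toric Mori theory nor any result of \cite{cas} is used.

Several ingredients come from earlier work. The classes that we call admissible, the positivity of their degree and the induction on it are in A.~Kresch's paper (\cite{kresch}, propositions 2.1 and 2.3; see also \cite{cvr}, section 2). There they are decomposed into primitive relations in the sense of V.~V.~Batyrev~\cite{bat}, which need not be contractible. The bases attached to maximal cones are standard; compare the description of the Mori cone in \cite{bh}. The condition on the fan that we arrive at, and the contraction obtained by merging cones, are due to Reid for extremal rays (\cite{reid}, section 2) and to Casagrande in general (\cite{cas}, theorem 2.2). Our contribution is the direct passage from indecomposability to that condition, together with a short verification that the merged cones form a fan.

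Section 1 fixes the notation and introduces admissible classes. Section 2 shows that the indecomposable ones are contractible. Section 3 contains the theorem and the counterexample.

\section{Preliminaries}

Let $\Sigma$ be the fan of $X$ in $N_{\Q}=N\otimes\Q$, where $N\simeq\Z^n$, and let $G\subset N$ be the set of primitive generators of its rays. For $x\in G$, the corresponding invariant divisor is $V(x)$. For $S\subseteq G$, the convex cone generated by $S$ is $\langle S\rangle$. Let $\Delta$ be the family of those subsets of $G$ that are the set of generators of a cone of $\Sigma$. It contains $\emptyset$ and is closed under taking subsets. Its maximal members, which we call \emph{maximal simplices}, are bases of $N$. Curves are irreducible and reduced, and $H$ is a fixed ample divisor.

We use the following textbook facts (see \cite{fulton}, or \cite{cls}, chapters 3, 4, 6 and 12).

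\begin{enumerate}
\item[(a)] Setting $\eta_x=V(x)\cdot\eta$ identifies $\A(X)$ with the lattice of relations $\{(\eta_x)\in\Z^G\mid\sum_x\eta_x\,x=0\}$.

\item[(b)] A set $\tau\subseteq G$ is in $\Delta$ if and only if the divisors $V(x)$, $x\in\tau$, have a common point.

\item[(c)] If $\sigma$ is a maximal simplex and $x\in\sigma$, exactly one other maximal simplex $\sigma'$ contains $\sigma\sm\{x\}$. The invariant curve defined by $\sigma\sm\{x\}$ has as its class a relation supported in $\sigma\cup\sigma'$, with coefficient $1$ at $x$.

\item[(d)] For each maximal simplex $\sigma$, the divisor $H$ is linearly equivalent to $\sum_{x\notin\sigma}h_xV(x)$ with all $h_x>0$. This is the strict convexity of its support function.
\end{enumerate}

\begin{defi}
For $\eta\in\A(X)$ put $\eta^+=\{x\in G\mid\eta_x>0\}$ and $\eta^-=\{x\in G\mid\eta_x<0\}$. The class $\eta$ is \emph{admissible} if $\eta^-\in\Delta$. A non-zero admissible class is \emph{indecomposable} if it is not a sum of two or more non-zero admissible classes.
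\end{defi}

\begin{lemma}[cf.\ \cite{kresch}, section 2]
\label{adm}
The class of a curve is admissible. A non-zero admissible class $\eta$ satisfies $H\cdot\eta>0$ and is a sum of indecomposable classes.
\end{lemma}

\begin{proof}
A curve lies in every $V(x)$ that it meets negatively, so the first claim follows from (b). Given $\eta$, choose a maximal simplex $\sigma\supseteq\eta^-$. By (d), $H\cdot\eta=\sum_{x\notin\sigma}h_x\eta_x$. The terms are non-negative, and they are not all zero because the elements of $\sigma$ satisfy no relation. The last claim follows by induction on the positive integer $H\cdot\eta$.
\end{proof}

\section{Indecomposable classes}

In this section $\gamma$ is an indecomposable class, $P=\gamma^+$ and $Q=\gamma^-$. The set $Q$ may be empty. On the other hand $P\notin\Delta$, since otherwise $\gamma$ and $-\gamma$ would both have positive degree by lemma~\ref{adm}. In particular $P$ has at least two elements.

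\begin{prop}
\label{key}
Let $\sigma\supseteq Q$ be a maximal simplex. Then $\sigma\cup P$ has $n+1$ elements, and for all $x\in P$
\[ \gamma_x=1\qquad\text{and}\qquad(\sigma\cup P)\sm\{x\}\in\Delta. \]
Moreover, $\gamma$ is the class of an invariant curve.
\end{prop}

\begin{proof}
Writing a generator $z\notin\sigma$ in the basis $\sigma$ of $N$ gives an integral relation $\beta_z$, supported in $\sigma\cup\{z\}$, with coefficient $1$ at $z$. It is admissible because $\beta_z^-\subseteq\sigma$. We have
\[ \gamma=\sum_{z\notin\sigma}\gamma_z\,\beta_z, \]
since the two sides differ by a relation supported in $\sigma$. The coefficients are non-negative integers, as $Q\subseteq\sigma$. By indecomposability their sum is $1$. This proves:

\smallskip

\noindent$(*)$\quad\emph{a maximal simplex containing $Q$ omits exactly one element of $P$, and the coefficient of $\gamma$ at that element is $1$.}

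\smallskip

Hence $\sigma\cup P$ has $n+1$ elements. Let $x\in P$. If $x\notin\sigma$, then $(*)$ gives $\gamma_x=1$ and $(\sigma\cup P)\sm\{x\}=\sigma$. If $x\in\sigma$, let $\sigma'$ be the other maximal simplex containing $\sigma\sm\{x\}$. It contains $Q$ and omits $x$. Applying $(*)$ to $\sigma'$, we get $\gamma_x=1$ and $P\sm\{x\}\subseteq\sigma'$, so that $(\sigma\cup P)\sm\{x\}=\sigma'$.

The second case does occur, because $P$ has at least two elements. By (c), the class of the curve defined by $\sigma\sm\{x\}$ then differs from $\gamma$ by a relation supported in $\sigma'$. So it equals $\gamma$.
\end{proof}

\noindent\emph{Remark:} the proposition shows that $P$ is a primitive collection with primitive relation $\gamma$, and that $\gamma$ satisfies condition $(ii)$ of \cite{cas}, theorem 2.2. That condition is one of the three equivalent definitions of contractibility given there. In order not to rely on their equivalence, we now produce the morphism.

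\begin{prop}
\label{contr}
The class $\gamma$ is contractible.
\end{prop}

\begin{proof}
By proposition~\ref{key}, $\gamma$ is the class of a curve, and it is primitive because one of its coefficients is $1$. Let $\mathcal S$ be the family consisting of

\smallskip

\noindent$\bullet\ $ the maximal simplices that do not contain $Q$;

\noindent$\bullet\ $ the sets $\sigma\cup P$, where $\sigma$ is a maximal simplex containing $Q$.

\smallskip

\noindent Since $P\notin\Delta$, a member of $\mathcal S$ contains $P$ if and only if it contains $Q$.

\medskip

\noindent\emph{Claim. Let $u,u'\in\Q_{\geq0}^G$ be supported in $S,S'\in\mathcal S$ respectively. If $\sum u_x\,x=\sum u'_x\,x$, then both are supported in $S\cap S'$.}

\smallskip

Put $t=\min_{x\in P}u_x$. The vector $u-t\gamma$ is non-negative and its support is in $\Delta$. Indeed, if $P\not\subseteq S$, then $t=0$ and $S\in\Delta$. If $P\subseteq S$, the support lies in $S\sm\{x\}$ for some $x\in P$, and proposition~\ref{key} applies. The same holds for $u'-t'\gamma$, where $t'=\min_{x\in P}u'_x$. As $\Sigma$ is a simplicial fan, a point of $N_{\Q}$ has only one non-negative expression with support in $\Delta$. Therefore $u-u'=(t-t')\gamma$.

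If $t=t'$ we are done. Otherwise, say $t>t'$. Then $u$ is positive on $P$ and $u'$ is positive on $Q$, so $P\subseteq S$ and $Q\subseteq S'$. Hence $P\cup Q\subseteq S\cap S'$. Outside $P\cup Q$ the vectors $u$ and $u'$ agree, and the claim follows.

\medskip

\noindent\emph{The morphism.} Suppose that $v_1,v_2\in\langle S\rangle$ and $v_1+v_2\in\langle S'\rangle$. Taking for $u$ the sum of non-negative expressions of $v_1$ and $v_2$ supported in $S$, the claim gives $v_1,v_2\in\langle S\cap S'\rangle$. Thus $\langle S\rangle\cap\langle S'\rangle$ is a face of $\langle S\rangle$, and by symmetry of $\langle S'\rangle$. Taking for $u'$ a coordinate vector, the claim also gives $G\cap\langle S\rangle=S$.

It follows that all the cones $\langle S\rangle$ have the same smallest face, a linear subspace $L$, and that the cones $\langle S\rangle/L$ and their faces form a fan in $N_{\Q}/L$. Let $X_\gamma$ be its toric variety for the lattice $N/(N\cap L)$. Every cone of $\Sigma$ lies in some $\langle S\rangle$, so we obtain a proper equivariant morphism $\ph\colon X\to X_\gamma$. The map of lattices is surjective, hence the extension of function fields is purely transcendental. Since $X_\gamma$ is normal, Stein factorization shows that $\ph$ has connected fibers.

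\medskip

\noindent\emph{The contracted curves.} The affine charts $W_S$ of the cones $\langle S\rangle/L$ cover $X_\gamma$. The preimage of $W_S$ is the union of the orbits whose cones lie in $\langle S\rangle$. Because $G\cap\langle S\rangle=S$, this means that
\[ \ph^{-1}(W_S)=X\sm\bigcup_{x\notin S}V(x). \]
A complete curve maps to a point if and only if it maps into an affine chart. So a curve $C\subset X$ is contracted if and only if, for some $S\in\mathcal S$, it is disjoint from all $V(x)$ with $x\notin S$.

If this holds, $[C]$ is a non-zero relation supported in $S$. Then $S$ is not a basis, so it has the form $\sigma\cup P$. The relations among these $n+1$ vectors are the multiples of $\gamma$. Comparing degrees, we get $[C]\in\Q_{>0}\gamma$.

Conversely, let $[C]\in\Q_{>0}\gamma$. The set $\{x\in G\mid C\subseteq V(x)\}$ contains $Q$, and by (b) it lies in a maximal simplex $\sigma$. For $x\notin\sigma\cup P$ we have $C\not\subseteq V(x)$ and $V(x)\cdot C=0$, so $C\cap V(x)=\emptyset$. Hence $C$ is contracted.
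\end{proof}

\section{The semigroup of effective classes}

\begin{teo}
\label{main}
For a smooth projective toric variety $X$ and a class $\eta\in\A(X)$, the following are equivalent:

\smallskip

\noindent (i) $\eta$ is effective;

\smallskip

\noindent (ii) $\eta$ is a sum of admissible classes;

\smallskip

\noindent (iii) $\eta=m_1\gamma_1+\cdots+m_r\gamma_r$ for some $r\geq0$, some contractible classes $\gamma_i$ and some positive integers $m_i$.
\end{teo}

\begin{proof}
Classes of curves are admissible by lemma~\ref{adm}. So are contractible classes, being positive rational multiples of classes of curves. Thus each of $(i)$ and $(iii)$ implies $(ii)$.

If $(ii)$ holds, lemma~\ref{adm} writes $\eta$ as a sum of indecomposable classes. Each of them is the class of a curve by proposition~\ref{key}, and is contractible by proposition~\ref{contr}. This gives $(i)$ and $(iii)$.
\end{proof}

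Every element of $\NE(X)$ has an effective positive multiple, to which the theorem applies. Passing to a multiple can be necessary even for a lattice point.

\begin{prop}
\label{hole}
Let $Y$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at its four fixed points. There is a class in $\A(Y)\cap\NE(Y)$ that is not a sum of contractible classes.
\end{prop}

\begin{proof}
The generators of the fan of $Y$ are the four axial vectors $(\pm1,0)$, $(0,\pm1)$ and the four diagonal vectors $(\pm1,\pm1)$. Let $B_1,\ldots,B_4$ be the invariant curves of the axial vectors. The class of the curve of $(1,0)$ is the relation
\[ (1,1)+(1,-1)-2\,(1,0)=0, \]
and the other three are obtained by rotation. Let $\eta\in\A(Y)$ be the relation with coefficient $1$ at each diagonal vector and $-1$ at each axial vector. Then
\[ 2\eta=[B_1]+[B_2]+[B_3]+[B_4], \]
so $\eta\in\A(Y)\cap\NE(Y)$, and $\eta$ has positive degree with respect to an ample divisor.

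Suppose that an effective integral cycle $Z$ has class $\eta$. Since $Z\cdot B_i=-1$, each $B_i$ is a component of $Z$. Then $Z-B_1-B_2-B_3-B_4$ is effective, while its class $-\eta$ has negative degree. This is impossible, so $\eta$ is not effective, and theorem~\ref{main} concludes the proof.
\end{proof}

\noindent\emph{Remarks:}

\noindent$\bullet\ $ The surface $Y$ is the minimal resolution of the quotient of $\mathbb P^1\times\mathbb P^1$ by an involution with four fixed points, and the divisibility of $B_1+\cdots+B_4$ by $2$ is classical. Non-effective lattice points in cones of effective divisors are a known phenomenon; see for instance \cite{holes}. The products $Y\times\mathbb P^{n-2}$ give examples in every dimension $n\geq2$.

\noindent$\bullet\ $ Effectivity enters the proof of \cite{cas}, theorem 4.1, in the initial reduction to invariant curves. It is needed again in the proof of \cite{cas}, proposition 4.2, for a class that is there only shown to lie in the Mori cone. That class is admissible, so theorem~\ref{main} justifies the step. Applications of Casagrande's theorem to classes of curves are not affected by proposition~\ref{hole}.

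\noindent$\bullet\ $ Extremal classes are contractible, so proposition~\ref{hole} also answers in the negative the question, raised in \cite{cas}, whether they generate the semigroup $\A(X)\cap\NE(X)$. The corresponding question for the semigroup of effective classes is not addressed here.

\end{document}
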